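\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\G{\mathbb G}
\newcommand\C{\mathbb C}
\newcommand{\RP}{\mathbb P_{\mathbb R}^2}
\newcommand{\CP}{\mathbb P_{\mathbb C}^2}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title{When two circles and a straightedge suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of circles whose centers can be constructed with a straightedge alone, completing the answer to a question of Hilbert. For almost every pair not a single point can be constructed, whereas the centers of two disjoint circles with commensurable radii can always be found. This follows from a criterion for constructibility from any finite configuration of points, lines, and conics.
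\end{abstract}

\maketitle

\section{Introduction}
By the Poncelet--Steiner Theorem~\cite{Steiner}, one circle drawn together with its center makes the compass unnecessary. D.~Hilbert observed that the center cannot be omitted, and asked whether a second circle can replace it (see~\cite{Cauer1}). Classical constructions recover the centers of two circles that cross, touch, or are concentric. For all other pairs D.~Cauer~\cite{Cauer1} claimed that there is no construction, because some projective transformation preserves both circles and moves their centers. In~\cite{Cauer2} he added that the problem leads to a cubic equation. C.~Gram~\cite{Gram} showed that the argument with a projective transformation is invalid: it applies equally when a point on the line of centers is marked, and in that case the centers can be found.

The question was put on a rigorous footing by A.~Akopyan and R.~Fedorov~\cite{AF}. They defined non-constructibility and used an irreducible cubic to exhibit two circles whose centers and common tangents cannot be constructed. From Poncelet's Porism they also obtained infinitely many families of disjoint pairs whose centers can be constructed, and they asked whether there are pairs out of reach of this method. Their definition was restated as a game by A.~Shen and V.~Uspenskiy~\cite{Shen,US} and formalized further by M.~Klazar~\cite{Klazar}. (The construction of centers is also the topic of the note~\cite{Zaslavsky}, which we have not been able to consult.) To our knowledge, no description of the pairs with constructible centers was known.

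Our main result is such a description. As in~\cite{AF}, common points of the drawn curves are not regarded as given unless they are marked; for disjoint circles this convention plays no role.

\begin{theorem}\label{thm:main}
Let $\omega_1$ and $\omega_2$ be distinct circles of radii $1$ and $r$ whose centers are at distance~$d$. Let $\lambda$ and $\mu$ be the roots of
\[
t^2-(1+r^2-d^2)\,t+r^2 .
\]
The centers can be constructed with a straightedge if and only if there is a homogeneous polynomial $P\in\Z[x,y,z]$ such that
\begin{equation}\label{eq:P}
P(1,\lambda,\mu)=0\qquad\text{and}\qquad P(\lambda,\mu,1)\ne0 .
\end{equation}
If there is no such polynomial, then no point and no line of the plane can be constructed.
\end{theorem}

For algebraic $r$ and $d$ the criterion can be checked by factoring a single cubic; see Proposition~\ref{pr:degree}. It shows that Cauer's claim holds for almost all pairs, yet fails for the simplest ones. Let $\G$ be the smallest subfield of $\C$ closed under square roots.

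\begin{corollary}\label{cor:main}
\textup{(i)} If $r$ and $d$ are algebraically independent over $\Q$, then no point and no line can be constructed. Thus the pairs $(r,d)$ with constructible centers lie on countably many algebraic curves.

\textup{(ii)} If the circles are disjoint and at least one of the numbers $r$, $d$, $d/r$ belongs to $\G$, then the centers can be constructed. In particular, this is so for any two disjoint congruent circles.
\end{corollary}

Two unit circles with centers at distance $3$ answer the question of Akopyan and Fedorov, in a sense made precise in Section~\ref{ss:beyond}.

We derive Theorem~\ref{thm:main} from a general statement. A \emph{collineation} of $\CP$ is a map $v\mapsto g\,\sigma(v)$, where $g\in\GL_3(\C)$ and $\sigma$ is an automorphism of the field $\C$, not necessarily continuous, applied to each coordinate. This notion does not depend on the coordinate system. A \emph{symmetry} of a configuration is a collineation taking each of its members (complexified) to itself.

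\begin{theorem}\label{thm:general}
Let $X$ be a finite configuration of points, lines, and conics, let $\Gamma$ be its group of symmetries, and let $a$ be a point or a line of $\R^2$.

\textup{(i)} If $X$ contains a conic, then $a$ is constructible from $X$ if and only if the orbit $\Gamma a$ is finite and the group of permutations induced by $\Gamma$ on this orbit is a $2$-group.

\textup{(ii)} If $X$ contains no conics, then $a$ is constructible from $X$ if and only if $\Gamma$ fixes $a$.
\end{theorem}

So an invariance argument in the style of Hilbert and Cauer becomes both correct and complete after two changes: field automorphisms must be admitted, and $2$-groups must be disregarded. For two circles the true obstruction is a symmetry that permutes the three degenerate conics of their pencil cyclically.

The proof combines the field-theoretic method of~\cite{AF} with the familiar device of a generic coordinate system. In such a system every symmetry of the configuration turns into a Galois automorphism over the field generated by the coordinates of the configuration.

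In Section~\ref{ss:many} we extend the classification to any number of circles. In Section~\ref{sect:further} we show that the positive answer is not an artifact of the definition: for disjoint circles, a polynomial $P$ as in~\eqref{eq:P} gives an explicit construction of bounded length.

\section{Definition of constructible points}\label{sect:def}
A \emph{configuration} is a finite set of points, lines, and non-empty non-degenerate conics in $\R^2$. We use the inclusions $\R^2\subset\RP\subset\CP$ and call the points and lines of $\R^2$ \emph{finite}. Once projective coordinates are chosen, the \emph{coordinates} of a point, a line, or a conic are its homogeneous coordinates, or the coefficients of its equation, scaled so that the first non-zero one equals~$1$. The object is \emph{defined over} a field $F$ if these numbers lie in $F$. For $\Sigma\subset\R^2$, a \emph{$\Sigma$-line} is a line through two distinct points of $\Sigma$.

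The following definition is that of~\cite[Section~2]{AF}.

\begin{definition}\label{def:main}
A set $\Sigma\subset\R^2$ is \emph{admissible} for a configuration $X$ if
\begin{enumerate}
\item it is dense in $\R^2$;
\item it contains the points of $X$;
\item it contains the common point of any two non-parallel $\Sigma$-lines;
\item it contains the isolated common points of any $\Sigma$-line with any line or conic of $X$.
\end{enumerate}
A point is \emph{constructible} from $X$ if it lies in every admissible set. A line is \emph{constructible} if it is a $\Sigma$-line for every admissible $\Sigma$.
\end{definition}

An adversary who supplies all ``arbitrary points'' from an admissible set keeps the whole construction inside this set. Conversely, a constructible point can be obtained against any adversary; see~\cite[Section~5]{AF} and~\cite{Shen}.

The admissible sets used in~\cite{AF} consist of the points defined over a field. We need to know that there are no others. This is von Staudt's classical argument, arranged so as to avoid points at infinity. A field $F\subset\R$ is called \emph{Euclidean} if it contains the square roots of its positive elements.

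\begin{lemma}\label{lm:sigma}
A set $\Sigma$ is admissible for $X$ if and only if there are real projective coordinates and a field $F\subset\R$ with the following properties: $\Sigma$ is the set of finite points defined over $F$; all members of $X$ are defined over $F$; and $F$ is Euclidean if $X$ contains a conic. In this case the $\Sigma$-lines are the finite lines defined over $F$.
\end{lemma}

\begin{proof}
The ``if'' part and the last statement are immediate. Let $\Sigma$ be admissible. Choose a closed triangle $\Delta$ with vertices $e_1,e_2,e_3\in\Sigma$ and a point $e_0\in\Sigma$ in its interior. Take the coordinates in which
\[
e_1=(1:0:0),\quad e_2=(0:1:0),\quad e_3=(0:0:1),\quad e_0=(1:1:1),
\]
and write $(x,y)$ for $(x:y:1)$. All points with non-negative coordinates lie in $\Delta$, so they are finite.

Put $S=\{x\ge0:(x,0)\in\Sigma\}$. Using lines through $e_1$ and $e_2$ and the diagonal $e_3e_0$, we see that $0,1\in S$ and that, for $x,y\ge0$, the point $(x,y)$ lies in $\Sigma$ if and only if $x,y\in S$. The diagonal meets $e_1e_2$ at the point $(1:1:0)$, which therefore lies in $\Sigma$. Let $u,v,w\in S$. The line through $(1:1:0)$ and $(0,v)$ meets $x=u$ at $(u,u+v)$ and meets $y=w$ at $(w-v,w)$. If $u\ne0$, the line through $(0,0)$ and $(u,v)$ meets $x=w$ at $(w,vw/u)$. Hence $S$ is closed under sums, non-negative differences, products, and quotients, and $F=S\cup(-S)$ is a field. An interior point of $\Delta$ lies in $\Sigma$ if and only if it is defined over $F$.

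Let $\ell$ be a line through an interior point $q\in\Sigma$ of $\Delta$. If $\ell$ is defined over $F$, then it contains other interior points defined over $F$, so it is a $\Sigma$-line. Conversely, $\ell$ meets the boundary of $\Delta$ at a point of the form $(x,0)$ or $(0,y)$. If $\ell$ is a $\Sigma$-line, this point lies in $\Sigma$, so $\ell$ is defined over~$F$. Every finite point $p$ is the intersection of two such lines $pq_1$ and $pq_2$. It follows that $p\in\Sigma$ if and only if $p$ is defined over $F$.

By density, each line or conic of $X$ meets $\Sigma$-lines in infinitely many points, so it is defined over $F$. Suppose that $X$ contains a conic. It has a point defined over $F$, so after a change of coordinates over $F$ its equation is $xz=y^2$. Let $c\in F$ be positive. The conic has at most two points at infinity, so the point $(cm^2:m\sqrt c:1)$ is finite for some positive integer $m$. This point lies on the conic and on the $\Sigma$-line $x=cm^2z$. Thus it lies in $\Sigma$, and $\sqrt c\in F$.
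\end{proof}

\section{Known results}\label{sect:known}
To illustrate Theorem~\ref{thm:general}, we apply it to two classical problems. This section is not used later.

\subsection{Midpoint of a segment}
Some projective transformation fixes the endpoints of a segment and moves its midpoint. By Theorem~\ref{thm:general}(ii), the midpoint is not constructible. Thus the traditional inference, whose defects were exposed in~\cite{BB}, gives a true conclusion for every configuration of points and lines in the real plane.

\subsection{Center of a circle}
The projective transformations preserving a circle move its center to infinitely many positions, so Theorem~\ref{thm:general}(i) gives Hilbert's theorem. It was suggested in~\cite[Section~3.2]{AF} that an uncountable family of transformations should always suffice for such a conclusion; compare~\cite[Section~4]{Shen}. For our configurations an infinite orbit is enough, and so is a single symmetry of odd order that moves the point.

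\section{Main argument}\label{sect:main}

\subsection{Proof of Theorem~\ref{thm:general}}
Assume first that the condition on the orbit holds. Let $\Sigma$ be admissible, and take the coordinates and the field $F$ given by Lemma~\ref{lm:sigma}. We must show that the field $F(a)\subset\R$ generated over $F$ by the coordinates of $a$ equals $F$.

Every automorphism of $\C$ over $F$, applied to the coordinates, is a symmetry of $X$. A number transcendental over $F$ has infinitely many images under these automorphisms, so $F(a)$ is algebraic over $F$. Let $N\subset\C$ be its normal closure over $F$. The group $\Gal(N/F)$ acts faithfully on the conjugates of $a$, and its elements extend to automorphisms of $\C$. Hence it is a quotient of a subgroup of the permutation group induced by $\Gamma$ on $\Gamma a$. In case (ii) it is trivial, and we are done. In case (i) it is a $2$-group, so each of its proper subgroups lies in a subgroup of index two. If $F(a)\ne F$, then $F(a)$ contains a quadratic extension of $F$. This is impossible, since $F(a)\subset\R$ and $F$ is Euclidean.

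Now assume that $a$ is constructible, and consider case (i). If the condition on the orbit fails for $\Gamma$, then it fails for some countable subgroup. So it suffices to verify it for an arbitrary countable subgroup $\Gamma_0\subset\Gamma$.

In the standard coordinates, write each $\gamma\in\Gamma_0$ as $v\mapsto g_\gamma\sigma_\gamma(v)$. Choose a countable field $k\subset\C$ that contains the coordinates of $a$ and of the members of $X$, contains the entries of all the matrices $g_\gamma$, and satisfies $\sigma_\gamma(k)=k$ for all $\gamma\in\Gamma_0$. Since $\R$ is uncountable, there is a real $3\times3$ matrix $T$ whose nine entries are algebraically independent over $k$. We regard it as a projective transformation. Let $F_0\subset\R$ be the field generated over $\Q$ by the coordinates of the members of $TX$, and let $F$ be the smallest Euclidean field containing $F_0$.

By Lemma~\ref{lm:sigma}, the finite points $p$ for which $Tp$ is defined over $F$ form an admissible set. Hence $Ta$ is defined over $F$. Its coordinates lie in a finite tower of quadratic extensions of $F_0$, and therefore in a finite Galois extension $N\subset\C$ of $F_0$ whose Galois group is a $2$-group.

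For $\gamma\in\Gamma_0$, define an automorphism $\tau_\gamma$ of the field $k(T)$, generated over $k$ by the entries of~$T$, by
\[
\tau_\gamma|_k=\sigma_\gamma,\qquad \tau_\gamma(T)=Tg_\gamma .
\]
This is legitimate because $T\mapsto Tg_\gamma$ is an invertible $k$-linear substitution of nine independent variables. Extend $\tau_\gamma$ to an automorphism of $\C$. For every point, line, or conic $b$ defined over $k$ we have
\begin{equation}\label{eq:tau}
\tau_\gamma(Tb)=Tg_\gamma\,\sigma_\gamma(b)=T\gamma(b).
\end{equation}
Taking for $b$ the members of $X$, we see that $\tau_\gamma$ is the identity on $F_0$. So it restricts to an element of $\Gal(N/F_0)$. All elements of $\Gamma_0a$ are defined over $k$, so~\eqref{eq:tau} applies to them as well. It shows that $T$ identifies $\Gamma_0a$ with a set of Galois conjugates of $Ta$, and that under this identification each $\gamma$ acts as an element of $\Gal(N/F_0)$. Thus $\Gamma_0a$ is finite, and the permutation group induced on it is a quotient of a subgroup of $\Gal(N/F_0)$. It is therefore a $2$-group.

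In case (ii) the same argument applies with $F=N=F_0$, and shows that $\Gamma_0$ fixes $a$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proofmain}
The circles are given by the quadratic forms
\[
A=x^2+y^2-z^2,\qquad B=(x-dz)^2+y^2-r^2z^2,
\]
which we identify with their matrices. The characteristic polynomial of $A^{-1}B$ is
\[
\chi(t)=(t-1)\bigl(t^2-(1+r^2-d^2)t+r^2\bigr).
\]
Denote its roots by $\theta_0=1$, $\theta_1=\lambda$, $\theta_2=\mu$, with indices taken modulo $3$. Note that
\begin{equation}\label{eq:rd}
r^2=\lambda\mu,\qquad d^2=(1-\lambda)(1-\mu).
\end{equation}
The degenerate conics of the pencil spanned by the circles are the conics $D_j$ given by $B-\theta_jA$. The line at infinity is a component of $D_0$. Every symmetry of the two circles permutes the conics $D_j$.

\begin{proposition}\label{pr:cyclic}
Let $X$ be any configuration containing $\omega_1$ and $\omega_2$. If the numbers $\theta_j$ are distinct and some symmetry of $X$ permutes $D_0,D_1,D_2$ cyclically, then neither center is constructible from $X$. Otherwise both centers are constructible.
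\end{proposition}

\begin{proof}
The center of $\omega_i$ is the pole of the line at infinity, and symmetries commute with the polarity of $\omega_i$. By Theorem~\ref{thm:general}, it is enough to examine the action of $\Gamma$ on the orbit of this line. Each $D_j$ consists of at most two complex lines. Distinct conics $D_j$ share no line, since such a line would be contained in $\omega_1$.

In the first case the orbit maps equivariantly onto the transitive $\Gamma$-set $\{D_0,D_1,D_2\}$, so its size is divisible by $3$. In the second case $\Gamma$ permutes the conics $D_j$ through a group of order at most two. The symmetries that preserve each $D_j$ act on the component lines through a subgroup of $(\Z/2)^3$. So $\Gamma$ acts on these lines through a $2$-group.
\end{proof}

Suppose that the centers are not constructible from $\{\omega_1,\omega_2\}$. Then there is a symmetry $\gamma$, with field automorphism $\sigma$, such that $\gamma(D_j)=D_{j+1}$ for all $j$. It acts on quadratic forms $\sigma$-semilinearly, sending $A$ to $\alpha A$ and $B$ to $\beta B$ for some $\alpha,\beta\ne0$. So $\beta B-\sigma(\theta_j)\alpha A$ is proportional to $B-\theta_{j+1}A$, that is, $\sigma(\theta_j)=(\beta/\alpha)\theta_{j+1}$. Since $\theta_0=1$, this reads
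\begin{equation}\label{eq:sigma}
\sigma(\theta_j)=\theta_{j+1}/\lambda\qquad(j=0,1,2).
\end{equation}
Applying $\sigma$ to a homogeneous integer relation $P(1,\lambda,\mu)=0$, we get $P(\lambda,\mu,1)=0$. Hence no polynomial satisfies~\eqref{eq:P}.

Conversely, suppose that no polynomial satisfies~\eqref{eq:P}. We show that nothing is constructible. The set of rational forms vanishing at $(1,\lambda,\mu)$ is mapped into itself by the substitution $P(x,y,z)\mapsto P(y,z,x)$. This substitution has order three, so the set is mapped onto itself. Therefore the pairs $(\lambda,\mu)$ and $(\mu/\lambda,1/\lambda)$ satisfy the same polynomial relations over $\Q$. They also generate the same field. Hence~\eqref{eq:sigma} defines an automorphism $\sigma$ of $\Q(\lambda,\mu)$, which we extend to $\C$.

The numbers $\theta_j$ are distinct. Indeed, if two of them were equal, then by~\eqref{eq:sigma} all three would be equal, and by~\eqref{eq:rd} the circles would coincide. So there are complex coordinates in which
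\[
A=x_0^2+x_1^2+x_2^2,\qquad B=\theta_0x_0^2+\theta_1x_1^2+\theta_2x_2^2 .
\]
Put $\gamma(x_0,x_1,x_2)=(\sigma x_2,\sigma x_0,\sigma x_1)$. By~\eqref{eq:sigma} we have $A(\gamma v)=\sigma(A(v))$ and $B(\gamma v)=\lambda\,\sigma(B(v))$, so $\gamma$ is a symmetry. The projective transformation $\varepsilon_j$ that changes the sign of $x_j$ is also a symmetry, and
\[
\gamma\varepsilon_j\gamma^{-1}=\varepsilon_{j+1},\qquad \varepsilon_0\varepsilon_1=\varepsilon_2 .
\]

Assume that a point or a line $a$ is constructible. By Theorem~\ref{thm:general}, there is a power of two $m$ such that $\gamma^m$ acts trivially on $\Gamma a$. Since $3\nmid m$, the first relation shows that $\varepsilon_0,\varepsilon_1,\varepsilon_2$ induce the same permutation of $\Gamma a$. By the second relation this permutation is trivial. So $a$ is fixed by every $\varepsilon_j$, which means that it is a vertex or a side of the coordinate triangle. But $\gamma^m$ moves all vertices and all sides of this triangle. This contradiction proves the theorem. \qed

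\begin{remark}\label{rm:sigma}
The proof shows that the centers are non-constructible if and only if~\eqref{eq:sigma} defines an automorphism $\sigma$ of the field $\Q(\lambda,\mu)$. On this field $\sigma^3=\mathrm{id}$.
\end{remark}

\subsection{Special cases}\label{ss:special}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) By~\eqref{eq:rd}, the numbers $\lambda$ and $\mu$ are algebraically independent, so $P(1,\lambda,\mu)=0$ forces $P=0$.

(ii) Interchanging the circles replaces $d$ by $d/r$, so we may assume that $r\in\G$ or $d\in\G$. Suppose that the automorphism $\sigma$ of Remark~\ref{rm:sigma} exists, and extend it to $\C$. An element of $\G\cap\Q(\lambda,\mu)$ lies in a Galois extension of $\Q$ whose degree $m$ is a power of two. It is fixed by $\sigma^m$ and by $\sigma^3$, and hence by $\sigma$. So $\sigma$ fixes one of the numbers
\[
r^2=\frac{\theta_0\theta_1\theta_2}{\theta_0^3},\qquad d^2=\frac{(\theta_0-\theta_1)(\theta_0-\theta_2)}{\theta_0^2}=\frac{\chi'(\theta_0)}{\theta_0^2}.
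\]
These expressions are homogeneous of degree zero, so $\sigma$ acts on them by shifting the indices. If $r^2$ is fixed, then $\theta_j^3=1$ for all $j$. If $d^2$ is fixed, then $\chi'(t)-d^2t^2$ vanishes at every $\theta_j$, so it vanishes identically. As the $\theta_j$ are distinct, in both cases $\chi(t)=t^3-1$. Then $r=1$ and $d=\sqrt3$, so the circles are not disjoint.
\end{proof}

Here is another form of the criterion. The elementary symmetric functions of the $\theta_j$ are
\[
s_1=2+r^2-d^2,\qquad s_2=1+2r^2-d^2,\qquad s_3=r^2 .
\]
Let $K=\Q(s_1^3/s_3,\ s_1s_2/s_3,\ s_2^3/s_3^2)$. Its generators are projective invariants of the pair, while $r^2$ and $d^2$ are only similarity invariants.

\begin{proposition}\label{pr:degree}
Let $(r,d)\ne(1,\sqrt3)$. Then the degree $[\Q(r^2,d^2):K]$ is at most $3$, and the centers are constructible if and only if it is less than $3$.
\end{proposition}

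\begin{proof}
By assumption $s_1$ and $s_2$ are not both zero. Put $u=s_1$ if $s_1\ne0$, and $u=s_3/s_2$ otherwise. In either case $s_i/u^i\in K$ for $i=1,2,3$. So the cubic $f(t)=\prod_j(t-\theta_j/u)$ has coefficients in $K$. Its root $1/u$ generates over $K$ the field $\Q(s_1,s_2,s_3)=\Q(r^2,d^2)$, and its splitting field is $\Q(\lambda,\mu)$. Thus the degree is at most $3$, with equality exactly when $f$ is irreducible over $K$.

If $f$ is irreducible, then its Galois group contains the cycle $\theta_j/u\mapsto\theta_{j+1}/u$, and this automorphism satisfies~\eqref{eq:sigma}. Conversely, an automorphism satisfying~\eqref{eq:sigma} divides $s_i$ by $\lambda^i$ and $u$ by $\lambda$. So it fixes $K$ and permutes the three distinct roots of $f$ cyclically, and $f$ is irreducible. It remains to apply Remark~\ref{rm:sigma}.
\end{proof}

For example, let $r=(2\cos20^\circ)^{-3/2}$ and $d=\sqrt{2+r^2}$. The circles lie outside each other, and the numbers $-2\theta_j\cos20^\circ$ are the roots of $t^3-3t+1$. Here $K=\Q$ and the degree equals~$3$, so nothing can be constructed.

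\subsection{Poncelet polygons}\label{ss:poncelet}
If a polygon with an even number of sides is inscribed in $\omega_1$ and circumscribed about $\omega_2$, then the centers are constructible~\cite[Section~4.2]{AF}. We show that the parity is essential.

\begin{proposition}\label{pr:odd}
Let $\omega_1$ and $\omega_2$ be disjoint and non-concentric. Suppose that an $n$-gon with $n$ odd is inscribed in $\omega_1$ and circumscribed about $\omega_2$. If $r$ or $d$ is transcendental, then the centers are not constructible.
\end{proposition}

\begin{proof}
The numbers $\theta_i$ are distinct, so $y^2=(t+\theta_0)(t+\theta_1)(t+\theta_2)$ is an elliptic curve. By Cayley's theorem~\cite{GH}, a point $Q$ of this curve with $t=0$ satisfies $nQ=0$. Let $j$ be the $j$-invariant of the curve. An affine substitution $t\mapsto x$ and a rescaling of $y$ bring the curve to a Weierstrass form $E_j$ over $\Q(j)$. If $\xi_0,\xi_1,\xi_2$ are the $x$-coordinates of the points of order two, suitably numbered, then
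\[
(\theta_0:\theta_1:\theta_2)=\bigl(x(Q)-\xi_0:x(Q)-\xi_1:x(Q)-\xi_2\bigr).
\]
If $j$ were algebraic, then $\lambda$ and $\mu$, and hence $r$ and $d$, would be algebraic. So $j$ is transcendental. In this case, for the standard choice of $E_j$, the Galois group over $\Q(j)$ acts on the $2n$-torsion points through the whole group $\GL_2(\Z/2n)=\GL_2(\Z/2)\times\GL_2(\Z/n)$; see~\cite[Section~7.6]{DS}. So some automorphism fixes $Q$ and sends each $\xi_i$ to $\xi_{i+1}$. It satisfies~\eqref{eq:sigma}.
\end{proof}

\subsection{Beyond Poncelet's Porism}\label{ss:beyond}
A remark in~\cite[Section~4.2]{AF} outlines a procedure that generates new conics from the two circles until a closed polyline with an even number of sides appears. The authors ask whether some pair with constructible centers escapes this procedure. Their description is informal, and we make it precise as follows.

A \emph{rotating polyline} is an irreducible one-parameter algebraic family of polylines $v_0v_1\dots v_m$ in $\CP$, with $v_0$ non-constant, whose vertices lie on a conic $\alpha$ and whose sides touch conics $\beta_1,\dots,\beta_m$ respectively. Sides and diagonals are understood to join distinct vertices, and finitely many members of the family may be discarded. Starting from the two circles, we repeatedly add any of the following:
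\begin{enumerate}
\item[(a)] the polar dual of one available conic with respect to another;
\item[(b)] a conic enveloped by a diagonal of a rotating polyline whose conics $\alpha,\beta_i$ are available;
\item[(c)] a conic traced by the common point of two sides or diagonals of such a polyline that touch the same available conic.
\end{enumerate}
The procedure \emph{succeeds} if some diagonal of such a polyline passes through a fixed point, as the main diagonals of a closed Poncelet polyline with an even number of sides do.

\begin{proposition}\label{pr:beyond}
For $r=1$ and $d=3$ the centers are constructible, but the procedure never succeeds.
\end{proposition}

\begin{proof}
The first statement follows from Corollary~\ref{cor:main}. For the second, choose a valuation ring of $\C$ whose maximal ideal contains $3$. Its residue field is algebraically closed of characteristic~$3$. Every point, line, or conic has a reduction, obtained by scaling its homogeneous coordinates so that they lie in the ring and one of them is a unit. Since $A\equiv B\pmod3$, both circles reduce to the same non-degenerate conic $\bar\omega$. We prove by induction that every available conic reduces to $\bar\omega$. This property is preserved by (a), since the polar dual of a conic with matrix $C_2$ with respect to a conic with matrix $C_1$ has matrix $C_1C_2^{-1}C_1$.

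Consider a rotating polyline whose conics reduce to $\bar\omega$. Each side reduces to a tangent of $\bar\omega$, which contains only one point of $\bar\omega$. So all vertices of one polyline reduce to the same point $\bar v\in\bar\omega$. On a side or a diagonal $v_iv_l$, the equation of $\alpha$ has the roots $v_i$ and $v_l$. After reduction it has the double root $\bar v$, so this line reduces to the tangent at $\bar v$. By the dual argument, the common point in (c) reduces to $\bar v$.

As the polyline rotates, $\bar v$ takes infinitely many values. Indeed, $v_0$ takes all but finitely many positions on $\alpha$. The reductions of the points of $\alpha$ meet every line over the residue field, because such a line can be lifted and intersected with $\alpha$; so they form an infinite set.

Hence the reduction of the conic in (c) contains infinitely many points of $\bar\omega$, and must equal~$\bar\omega$. The same reasoning in the dual plane handles (b), which completes the induction. Finally, if a diagonal passed through a fixed point, then the reduction of this point would lie on infinitely many tangents of $\bar\omega$. But in odd characteristic a point lies on at most two tangents.
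\end{proof}

\subsection{More than two circles}\label{ss:many}
Let $\omega_1,\dots,\omega_n$ be distinct circles of one pencil. In the notation of Section~\ref{ss:proofmain}, the circle $\omega_i$ with $i\ge3$ is given by $B-t_iA$ for some $t_i\in\R$.

\begin{proposition}\label{pr:pencil}
The centers of $\omega_1,\dots,\omega_n$ are constructible if and only if there is a homogeneous polynomial $P$ with integer coefficients such that
\[
P(1,\lambda,\mu,t_3,\dots,t_n)=0\qquad\text{and}\qquad P(\lambda,\mu,1,t_3,\dots,t_n)\ne0 .
\]
Otherwise no point and no line is constructible.
\end{proposition}

\begin{proof}
All the centers are poles of the line at infinity, so they are constructible or not simultaneously. A symmetry of $\{\omega_1,\omega_2\}$ that sends each $D_j$ to $D_{j+1}$ sends the conic $B-tA$ to the conic $B-\lambda\sigma(t)A$. So it preserves $\omega_i$ if and only if $\sigma(t_i)=t_i/\lambda$. Add these equations to~\eqref{eq:sigma}. The proof of Theorem~\ref{thm:main} then applies word for word, with the field $\Q(\lambda,\mu,t_3,\dots,t_n)$ and with the cyclic substitution of the first three variables.
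\end{proof}

Now suppose that the circles are pairwise disjoint and do not belong to one pencil. A common point other than the two cyclic points would lie on two distinct real radical axes, and so would be real. Thus the cyclic points are the only common points of all the circles. Every symmetry therefore preserves the line at infinity and fixes the centers, and the centers are constructible. This is the result of Schur and Mierendorff recorded in~\cite{Cauer2}.

If two of the circles touch, then $\lambda=\mu$ for this pair. If two of them cross and their common points are marked, then every symmetry preserves their radical axis, and hence $D_0$. In both cases Proposition~\ref{pr:cyclic} gives the centers. So Hilbert's question is answered for every finite set of circles with marked intersection points.

\begin{remark}
Gram's theorem also follows from Proposition~\ref{pr:cyclic}. When the $\theta_j$ are distinct, the singular points of the conics $D_j$ form a triangle, one side of which is the line of centers. If a symmetry permuted the sides cyclically, a marked point on the line of centers would lie on all three sides.
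\end{remark}

\section{Further discussion: constructions of bounded length}\label{sect:further}
Definition~\ref{def:main} is generous. It asks only that the center should appear among the constructed points, after a number of steps that may depend on the adversary. This makes the negative results strong, but one may want more from a positive result; see the discussion in~\cite{BB,US}. Below we allow arbitrary points and the usual tests of incidence, parallelism, and order of points on a line.

\begin{proposition}\label{pr:bounded}
For every homogeneous $P\in\Z[x,y,z]$ there is a straightedge algorithm that outputs the centers of any two disjoint non-concentric circles satisfying~\eqref{eq:P}. Its number of steps is bounded in terms of $P$ alone.
\end{proposition}

\begin{proof}
Take a point $e_2$ outside $\omega_1$. Its polar, given by the classical straightedge construction, meets $\omega_1$ at two points $e_1$ and $e_3$. Take a point $e_0$ on the arc of $\omega_1$ inside the triangle $\Delta=e_1e_2e_3$. In the coordinates used in the proof of Lemma~\ref{lm:sigma}, the circle $\omega_1$ is given by the form $A_1=xz-y^2$. We store a real number $u$ as its sign together with the point $(|u|,0)$.

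The proof of Lemma~\ref{lm:sigma} shows how to perform the field operations inside $\Delta$. Comparisons are order tests, and for $u>0$ the line $x=u$ meets the arc at $(u,\sqrt u)$. We can also read off the coordinates of a given point, and plot a finite point with given coordinates. For this we use the lines joining it to two of the points $(1,1)$, $(1,2)$, $(2,1)$, and the intersections of these lines with the sides of $\Delta$. Each of these operations takes a bounded number of steps.

From five points of $\omega_2$ we compute its matrix $B_1$, and then the characteristic polynomial $\psi$ of $A_1^{-1}B_1$. The roots of $\psi$ are $\eta_j=c\,\theta_j$ for an unknown real $c\ne0$. They are real and distinct, because the circles are disjoint and non-concentric. We know their sum $s$. The number $\delta=(\eta_0-\eta_1)(\eta_0-\eta_2)(\eta_1-\eta_2)$ is a square root of the discriminant of $\psi$, so we know it up to sign. Consider the polynomial
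\[
h(t)=P\bigl(2t\,\psi'(t),\ (s-t)\psi'(t)+\delta,\ (s-t)\psi'(t)-\delta\bigr).
\]
Since $\delta=\psi'(\eta_j)(\eta_{j+1}-\eta_{j+2})$ for each $j$, we have
\[
h(\eta_j)=\bigl(2c\,\psi'(\eta_j)\bigr)^{\deg P}\,P(\theta_j,\theta_{j+1},\theta_{j+2}).
\]
By~\eqref{eq:P}, $h(\eta_0)=0$ and $h(\eta_1)\ne0$. We run the Euclidean algorithm on $h$ and $\psi$ for both signs of $\delta$. At least one run gives a proper factor of $\psi$, and then a quadratic equation gives the remaining roots.

For each root $\eta$, we split $B_1-\eta A_1$ into real linear factors if this is possible; it takes one square root. We get at most six lines, one of which is the line at infinity. We compute their poles with respect to $\omega_1$ and plot those that lie inside $\omega_1$. Such a point is the center if and only if the endpoints of two distinct chords through it form a parallelogram, and this can be tested. Having recognized the line at infinity in this way, we plot its pole with respect to $\omega_2$.
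\end{proof}

\begin{remark}
For disjoint congruent circles the computation is particularly short. Here $s_1=s_2=3-d^2\ne0$. So if $\psi(t)=t^3-p_1t^2+p_2t-p_3$, then $\eta_0=p_2/p_1$. The conic $p_1B_1-p_2A_1$ is the union of the radical axis and the line at infinity.
\end{remark}

\end{document}
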